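\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jP}{\langle P\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

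\begin{document}
\title{A Runge theorem for the Liouville equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every solution of the Liouville equation
$$-\Delta u=e^{2u}$$
in a convex domain of $\R^3$ is a locally uniform limit of entire solutions. No smallness or symmetry is assumed. As a consequence, a generic entire solution is universal: its translates approximate every solution in every convex domain. The zero set of such a solution contains every closed connected surface, up to isotopy. In the plane, approximation theorems of this kind come from Liouville's formula and function theory. In $\R^3$ no such formula is available, and we continue solutions by means of screens made of many thin sheets.
\end{abstract}

\section{Introduction}
\subsection{Motivating questions}
We are interested in the size of the set of entire solutions to
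\begin{equation}\label{eq}
-\Delta u=e^{2u}\quad\mbox{in }\R^n.
\end{equation}

Many hypotheses are known to force rigidity. In the plane, solutions of finite mass are radial by Chen--Li \cite{CL}. Eremenko, Gui, Li and Xu \cite{EGLX} classified those bounded from above and described those with $u\le O(\log|x|)$, and Bergweiler, Eremenko and Langley \cite{BEL} classified the quasiconcave ones. Concave solutions are one-dimensional for every $n$. This was shown in \cite{EGLX} when a maximum is attained, and by Gui, Li, Wang and Xu \cite{GLWX} in general. For $3\le n\le 9$ no solution has finite Morse index \cite{DF}.

In the plane one also knows what happens without hypotheses. Liouville's formula turns every locally univalent meromorphic function into a solution. Pohl and Roth \cite{PR} proved a Runge theorem for such functions and deduced that universal solutions exist. For $n\ge3$ the formula is lost and the equation is supercritical. This leads to two questions.

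\begin{question}\label{q1}
Is every solution in a ball of $\R^3$ a limit of entire solutions? Or do entire solutions obey some local constraint besides the equation?
\end{question}

\begin{question}\label{q2}
Which closed surfaces occur in the level sets of entire solutions in $\R^3$?
\end{question}

Question \ref{q1} is a nonlinear one. For instance, $\Delta u=e^{2u}$ has many solutions in each ball but no entire solution. Question \ref{q2} is the counterpart of the De Giorgi type problem in \cite{EGLX}, which asks when level sets must be flat. We answer both questions.

\subsection{Main results}

\begin{theorem}\label{runge}
Let $K\subset\R^3$ be a compact convex set, or the union of two disjoint compact convex sets. Let $u$ solve $-\Delta u=e^{2u}$ in a neighborhood of $K$, and let $\delta>0$. Then there is a smooth solution $U$ in all of $\R^3$ with $|U-u|<\delta$ on $K$.
\end{theorem}

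By enlarging $K$ and using interior estimates, one also approximates any finite number of derivatives. So every closed condition on the restriction to a ball which holds for all entire solutions, such as a pointwise inequality between derivatives, already holds for all local solutions.

\begin{theorem}\label{universal}
In the space of entire solutions of \eqref{eq} in $\R^3$, with locally uniform convergence, there is a dense $G_\delta$ set of solutions $U$ with the following properties.
\begin{enumerate}
\item Every solution in a convex domain of $\R^3$ is a locally uniform limit of translates of $U$.
\item Every smooth closed connected surface embedded in $\R^3$ is isotopic to a component of $\{U=0\}$.
\item $U$ is unbounded from above, and no nontrivial one-parameter group of isometries leaves it invariant.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{PR}. A Runge property for semilinear equations with monotone absorption terms was studied in \cite{Morel}. Enciso and Peralta-Salas used linear Runge theorems to prescribe the topology of level sets, for linear equations \cite{EP1} and for small solutions of the Allen--Cahn equation \cite{EP2}. We deduce (2) from (1) by their method. We know of no earlier Runge theorem for \eqref{eq} with $n\ge3$.

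Let us describe the proof. If the nonlinearity is switched off outside a bounded set, approximation reduces to the Runge theorem for harmonic functions. We show that the equation itself can imitate this switch. Outside a cylinder we add a rapidly oscillating harmonic function, and fold its positive part downwards along $N$ thin sheets.

The difficulty is that the sheets carry waves. Resonances caused by such waves are familiar in concentration problems, see \cite{MM,DPV}. Here the wave number varies between $N\log N$ and $e^{CN}$ along each sheet. We work with functions analytic in the direction of the axis of the cylinder. Each correction costs $O(1/N)$ in the radius of analyticity and gains a factor $(\log N)^{-1/2}$. As in Neishtadt's averaging method \cite{Ne}, we repeat this about $N$ times, which makes the error smaller than every exponential in $N$. A positive commutator argument, in the spirit of Putnam \cite{Pu}, then gives a right inverse of the linearized operator with norm at most $e^{CN}$. This is enough to remove the error.

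Section 2 states the basic extension result and sets up the norms. Section 3 constructs the sheets, and Section 4 proves the extension result. Theorems \ref{runge} and \ref{universal} are deduced in Section 5. Section 6 lists open problems.

\section{Liouville's formula and the extension problem}

Until the proof of Theorem \ref{universal} we subtract $\log2$ from $u$, so that the equation reads
$$\cF(u):=\Delta u+4e^{2u}=0.$$
Points of $\R^3$ are written $X=(x,y)$ with $x\in\C$ and $y\in\R$. The letter $\Gamma$ denotes both the kernel $1/(4\pi|X|)$ and convolution with it.

In the plane, $u=\log|f'|-\log(1+|f|^2)$ is a solution for each locally univalent $f$. Our model is $f(x)=\int_0^x\exp(z^N)\,dz$. As $N\to\infty$, this solution tends to a radial one in the unit disc. Outside the disc it behaves like $-|\Re x^N|$, and $e^{2u}$ concentrates on $N$ curves shaped like the letter U. We shall attach this structure to an arbitrary solution in space.

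For a bounded open set $T\subset\R^3$ and a real harmonic polynomial $h$, consider
\begin{equation}\label{limit}
a_0=h+\Gamma(4\cdot\one_Te^{2a_0}).
\end{equation}
A real continuous solution is called \emph{nondegenerate} if the operator $\phi\mapsto\phi-\Gamma(8\cdot\one_Te^{2a_0}\phi)$ is invertible on $L^\infty(T)$.

\begin{proposition}\label{ext}
Let $D\subset\C$ be the interior of an analytic Jordan curve, and let $l>0$. Let $T\subset D\times(-l,l)$ be an open set containing $\{x\in D:\dist(x,\partial D)<d_0\}\times(-l,l)$ for some $d_0>0$. Put
$$\Omega=T\cup\big((\C\setminus D)\times(-l,l)\big).$$
Let $a_0$ be a nondegenerate solution of \eqref{limit}, and let $L\subset\Omega$ be compact. Then there are solutions of $\cF(u)=0$ in a neighborhood of $L$ which converge to $a_0$ uniformly on compact subsets of $L\cap T$.
\end{proposition}

The proof ends in Section 4. Throughout, $N$ is a large integer and
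$$\e=1/N,\qquad m=\log N.$$
The constants $c$, $C$, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on the data of the proposition. Statements about measurable functions are understood almost everywhere.

\subsection{Weights}
Let $\Phi$ map the exterior of $D$ conformally onto the exterior of the unit disc, fixing $\infty$. It extends conformally to a thin collar inside $D$. Put $w=\Phi^N$ on the exterior and this collar, and $w=0$ on the rest of $D$. Define
$$w=p+is,\qquad k=|w|,\qquad P=p-\log(1+k)-m,\qquad \jP=1+|P|,$$
$$\cW=N^{3/4}k^{1/2}\jP^{-3/4}+\e^{1/8}.$$
The sheets will lie near $\{P=0\}$. Fix $R>1$ such that $L$ is contained in
$$Q=\{(x,y)\in\Omega:\ x\in D\mbox{ or }|\Phi(x)|<R\}.$$
All estimates below are made in the corresponding set with $2R$ in place of $R$.

We claim that, uniformly in $X_0$,
\begin{equation}\label{kernel}
\int_Q\frac{\cW\,dX}{|X-X_0|^2}\lesssim\e^{1/8},\qquad
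\int_Q\frac{1+\cW}{|X-X_0|^2}\min\Big(1,\frac{\e}{|X-X_0|}\Big)dX\lesssim\e^{1/4}m^{-1/4}.
\end{equation}
Indeed, $P_p\ge1/2$ for $k\ge1$, and $\jP\asymp m$ for $k\le m/2$. So in the coordinate $\log w$, the integral of $k^{1/2}\jP^{-3/4}$ over a disc of radius $r\le1$ is at most $Cr^{5/4}\min(k^{-1/4},k^{1/2}m^{-3/4})$, with $k$ taken at the center. Summing a geometric series in $k$ and returning to $x$, we get
$$\int_{|x-x_0|<r}(\cW-\e^{1/8})\,dx\lesssim\e^{1/4}m^{-1/4}\,r\min(1,Nr)^{1/4}.$$
Now \eqref{kernel} follows by integrating first in $y$ and then over dyadic annuli in $x$.

\subsection{Analytic norms}
Put
$$d(X)=\min\big(d_0,\dist(X,\R^3\setminus\Omega)\big),\qquad d_j=(d-j\e)_+,\qquad\Omega_j=\{d_j>0\}.$$
For $x\notin D$ these functions depend only on $y$. Let $\theta_0>0$ be a small constant. The \emph{disc of level $j$} at $X=(x,y)$ is the complex disc with center $y$ and radius $\theta_0d_j(X)$. We write $|f|_j\le M(x)$ on a set if, at each of its points, $f(x,\cdot)$ extends holomorphically from the real diameter to this disc, and is bounded there by $M(x)$. Outside $\Omega_j$ this only means $|f|\le M$.

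\begin{lemma}\label{outer}
Let $\theta_0$ be small and $N$ large. For every complex valued $g$ supported in $Q$ with $|g|_j\le\cW$, the equation
\begin{equation}\label{aeq}
a=h+\Gamma(4\cdot\one_Te^{2a}-g)
\end{equation}
has a unique solution near $a_0$. It depends holomorphically on $g$ and is real for real $g$. It satisfies $|\Im a|\le\pi/8$ on the discs of level $j$, and
$$|a-a_0|_j\lesssim\e^{1/8},\qquad |a|_j+|\nabla a|_j\lesssim1.$$
If $y_0$ lies in the disc of level $j+1$ at $X_0=(x,y)\in\Omega_{j+1}$, then
\begin{equation}\label{oscgrad}
|\nabla a(x,y')-\nabla a(x,y_0)|\lesssim\e^{1/4}m^{-1/4}\quad\mbox{for }|y'-y_0|<\theta_0\e.
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from \eqref{kernel} and the implicit function theorem. For analyticity we use the parameter trick of \cite{An}. Let $X_\psi=(x,y+\psi(X))$, where $\psi$ has Lipschitz constant at most $2\theta_0$ and $|\psi|\le\theta_0d_j$. For real $\psi$ this is a bi-Lipschitz map preserving $T$. Writing $S=4\cdot\one_Te^{2a}-g$, we have
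\begin{equation}\label{deform}
a(X_\psi)=h(X_\psi)+\int\Gamma(X_\psi-X'_\psi)S(X'_\psi)(1+\psi_y(X'))\,dX'.
\end{equation}
The same formula holds for $\nabla a$, with $\nabla h$ and $\nabla\Gamma$. The kernel and its derivatives extend holomorphically to complex $\psi$ and keep their usual bounds in terms of $|X-X'|$.

Take $\psi=\theta d_j$ with complex $|\theta|<\theta_0$, and regard \eqref{deform} as an equation for the function $X\mapsto a(X_\psi)$ in $L^\infty(T)$. The integral operator differs from $\Gamma$ by $O(\theta_0)$ in norm, and the contribution of $g$ is $O(\e^{1/8})$. The implicit function theorem gives a solution which is holomorphic in $(\theta,g)$ and lies within $O(\theta_0+\e^{1/8})$ of $a_0(X)$. By uniqueness it equals $a(X_\psi)$ for real $\theta$. Together with \eqref{deform} and \eqref{kernel}, this proves everything except \eqref{oscgrad}.

For \eqref{oscgrad}, take $\psi=\theta d_{j+1}+\theta'(\e-|X-X_0|)_+$ with $|\theta|,|\theta'|<\theta_0$. Then $|\psi|\le\theta_0d_j$, and the formula for $\nabla a$ holds by analytic continuation. Evaluate it at $X_0$ and vary $\theta'$. For $|X'-X_0|>2\e$ only the first argument of the kernel moves, so the kernel changes by $O(\e|X'-X_0|^{-3})$. For the other $X'$ we bound the kernel by $C|X'-X_0|^{-2}$. The second estimate in \eqref{kernel} finishes the proof.
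\end{proof}

\section{Construction of the sheets}

\subsection{The approximate solution}
The map $w$ divides the exterior of $D$ into $N$ \emph{cells}, each a copy of $\{k\ge1,\ |\arg w|\le\pi\}$. We make the same construction in each cell. In this section $\nabla$ and $\Delta$ act in the variables $(p,s)$. Put
$$\omega=|\Phi/\Phi'|,\qquad\kappa=|dx/dw|^2=\e^2\omega^2k^{-2},\qquad\eta=\e^{5/4}k^{-3/2}.$$
The Laplacian of $\R^3$ is $\kappa^{-1}\Delta+\partial_y^2$, and
$$\kappa\cW\asymp\eta\jP^{-3/4}+\e^{17/8}k^{-2}.$$
The curve $P=0$ is a graph $p=p_0(s)$, with $m\le p_0\lesssim N$ and $|p_0'|\lesssim1/k$. On it, $\eta$ is comparable to
$$\eta_0(s)=\e^{5/4}(m+|s|)^{-3/2}.$$
The weights $k$, $\jP$, $\eta$, $\kappa$ and $\cW$ are \emph{temperate}: their values at $w$ and $w'$ differ at most by a factor $C(1+|w-w'|)^C$. Such factors are absorbed by exponentially decaying kernels, and we use this without further comment.

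Our unknown is a pair $\xi=(g,\rho)$. Here $g$ is supported in $Q$, and $\rho$ consists of one function $\rho(s,y)$ for each cell, vanishing for $|s|>R^N$. Let $\|\xi\|_j$ be the least constant $M$ with $|g|_j\le M\cW$ and $|\rho|_j\le M\eta_0$. Assume that $\|\xi\|_j\le1$, and let $a$ be given by Lemma \ref{outer}.

Both $\xi$ and $y$ may be complex. For an expression $Y$, let $Y^*$ be obtained by conjugating $w$ and all explicit constants, while leaving $a$, $\rho$ and $y$ alone. We put $\Re Y=(Y+Y^*)/2$. For real data the star is complex conjugation. Each estimate below holds for the starred expression too, with the same proof.

Let $b=a+\log\omega$. Let $\tilde b$ be the convolution of $b$, in $w$, with a fixed radial mollifier supported in the unit disc. Define an approximate harmonic conjugate of $b$ by
$$\vartheta(w)=\int(\tilde b_p\,ds-\tilde b_s\,dp).$$
The path runs from $p_0(0)$ along $P=0$ to height $s$, and then horizontally to $w$. Set
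$$B=b+i\vartheta,\qquad \mu=|c_0|^2\e^2e^{2b(2)},\qquad G=w-\log w+\log\e+\mu+B.$$
Here $b(2)$ is the value at $w=2$, which depends on $y$, and $c_0=i\pi-\operatorname{Ei}(2)$. Put
$$F(w)=\int_2^we^G\,dw,\qquad F_0(w)=\int_2^w\frac{e^z}{z}\,dz,$$
where the path runs vertically from $2$ to $2+is$, and then horizontally.

The function $\rho$ controls the wave on the sheet. Let $\zeta(s)$ be the value of $e^{(G-G^*)/2}$ at $p_0(s)+is$, and put
$$q(s)=\int_{-\infty}^se^{s'-s}\rho(s')\,ds',\qquad\tau_0(s)=-(1+i)\int_0^sq\zeta\,ds'.$$
Thus $q'+q=\rho$. We smooth $\tau_0$ for negative $p$ by setting
$$\tau(p,s)=\int\tau_0(s+\ell(p)s')\varphi(s')\,ds'.$$
Here $\varphi$ is a mollifier supported in $(-1,1)$, and $\ell$ is smooth, with $\ell=0$ for $p\ge0$ and $\ell=-p/2$ for $p\le-1$. Finally, on the set $\cS=\{k\ge m/10,\ |\arg w|\le3\pi/4\}$, define
$$f=F+\tau,\qquad Z=1+ff^*,\qquad\Lambda=\log Z-\mu.$$

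Choose a cutoff $\chi$ supported in $\cS$, equal to $1$ where $k\ge m/5$ and $|\arg w|\le2\pi/3$, with $|\nabla^i\chi|\lesssim k^{-i}$ for $i\le2$. Let $\chi_0(x)$ be a fixed cutoff, equal to $1$ near $\C\setminus D$ and supported where $\Phi$ is defined. The approximate solution is
\begin{equation}\label{ansatz}
u[\xi]=a+\chi_0p\quad\mbox{over }D,\qquad u[\xi]=a+p-\chi\Lambda\quad\mbox{over each cell}.
\end{equation}
If $b$ is harmonic and independent of $y$, and $\rho=0$, this is exactly Liouville's formula where $\chi=1$.

\subsection{The error}
For $p\ge2$ put
$$A=p-p_0(s)+(a_0+\log\omega)\big(p_0(s)+is,y\big),\qquad\Theta=1+\tanh A,$$
$$(\cK v)(p,s)=\int_2^pe^{p'-p}v(p',s)\,dp'.$$
Define a linear operator by
$$\cT\xi=g+\kappa^{-1}\big(\rho\sech A-\Theta\,\cK(\kappa g)\big)\quad\mbox{where }p\ge2,\qquad\cT\xi=g\quad\mbox{elsewhere}.$$

\begin{lemma}\label{error}
Let $\|\xi\|_j\le1$ and $\cR(\xi)=\cF(u[\xi])-\cT\xi$. Then on $Q\cap\Omega_{j+1}$ we have $u[\xi]\in W^{2,2}_{\rm loc}$ and
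$$|\cR(\xi)|_{j+1}\lesssim m^{-1/2}\cW,\qquad|u[\xi]|_{j+1}+|e^{2u[\xi]}|_{j+1}\le e^{CN}.$$
If $\|\xi\|_j,\|\xi'\|_j\le1/2$, then on the same set
\begin{equation}\label{lip}
|\cR(\xi)-\cR(\xi')|_{j+1}\lesssim m^{-1/2}\cW\|\xi-\xi'\|_j,\qquad|u[\xi]-u[\xi']|_{j+1}\le e^{CN}\|\xi-\xi'\|_j.
\end{equation}
\end{lemma}

\begin{proof}
The regularity is inherited from the Newtonian potential $a$, since $\tilde b$ is smooth and $\tau_0''$ is bounded. All expressions are holomorphic in $\xi$ and $y$. So \eqref{lip} follows from the other estimates by Schwarz's lemma.

Fix $y_0$ in a disc of level $j+1$. We let $y$ range over the disc $|y-y_0|<\theta_0\e/2$, and write $\osc$ for the oscillation over it. Cauchy's inequality gives $|\partial_y^iY|\lesssim N^i\osc Y$ at $y_0$, for $i=1,2$.

Call a term \emph{small} if it is $O(m^{-1/2}\kappa\cW)$. On $\cS$ we have $\jP\lesssim k$ and $m\lesssim k$, so the following terms are small there:
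\begin{equation}\label{small}
\begin{gathered}
k^{-1}\eta\jP^{-1/4},\qquad\eta^2,\qquad(k^{-1}+\e^{1/8})\eta e^{-|P|/4},\qquad\e\eta\ \mbox{ where }|P|\lesssim N,\\
\kappa\big(N^{3/4}k^{-1}+(N^{3/4}+\log k)e^{-|P|/4}+\e^{1/4}\big).
\end{gathered}
\end{equation}
We shall also use that $e^{-p/2}\le\e^{1/2}e^{-P/2}$.

\medskip
\emph{Step 1: Preliminary estimates.}
Since $\log\omega$ is harmonic, \eqref{aeq} gives $\Delta b=\kappa(g-b_{yy})$ in the cells. By Lemma \ref{outer} and Cauchy's inequality,
\begin{equation}\label{best}
\begin{gathered}
|\nabla b|\lesssim\e/k,\qquad\osc\nabla b\lesssim\e^{5/4}/k,\qquad|b_y|\lesssim1,\\
|b_{yy}|\lesssim N^{3/4}m^{-1/4},\qquad|\nabla b_{yy}|\lesssim N^{3/4}/k.
\end{gathered}
\end{equation}
The difference $b-\tilde b$ is the convolution of $\Delta b$ with a compactly supported kernel having a logarithmic singularity. Since $\jP\lesssim km$, we get for $k\ge2$
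\begin{equation}\label{lapb}
|\Delta b|+|\nabla(b-\tilde b)|+|\Delta\tilde b|+|\nabla\Delta\tilde b|\lesssim\eta_1:=\eta\jP^{-1/4}.
\end{equation}
Put $\alpha=\int_{p_0(s)}^p\Delta\tilde b\,dp'$. Then $\vartheta_p=-\tilde b_s$ and $\vartheta_s=\tilde b_p-\alpha$, so
\begin{equation}\label{Beq}
B_p=b_p-i\tilde b_s,\qquad B_{\bar w}=(b-\tilde b)_{\bar w}+\alpha/2,\qquad\Delta B=\Delta b-i\alpha_s.
\end{equation}
We have $|\alpha|+|\alpha_s|\lesssim\jP^C\eta$. For $2\le p\le p_0(s)$ this holds with $C=1$, because $k$ increases with $p$ there. Integrating \eqref{best} gives
\begin{equation}\label{theta}
|\vartheta|+|b-b(2)|\lesssim\e\log(k+m)\lesssim1.
\end{equation}
In particular $|e^G|\asymp e^P$. Also $\zeta'/\zeta=i+O(1/(m+|s|))$, and hence
\begin{equation}\label{tau}
|\tau_0|\lesssim\e^{5/4},\quad|\tau_0'|+|\tau_0''|\lesssim\eta_0,\quad
\Re\big[\zeta^*(\tau_0''-2i\tau_0')\big]=-\rho+O\Big(\frac{\eta_0}{m+|s|}\Big).
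\end{equation}

Next, $F-\e e^{b(2)}F_0=\e\int e^ww^{-1}(e^{B+\mu}-e^{b(2)})\,dw$. On the vertical part of the path we have $|B_s|\lesssim\e/k$, and we integrate $e^w$ by parts once. On a horizontal part with $p\le2$ we estimate directly. By \eqref{theta}, both contributions are $O(\e^{3/2})$. Thus
\begin{equation}\label{flow}
f=\e e^{b(2)}F_0+O(\e^{5/4})\quad\mbox{on }\{p=2\}\cup(\cS\cap\{p\le2\}).
\end{equation}
The function $F_0$ is bounded on this set. On $\cS\cap\{p\le2\}$ it equals $c_0+O(e^p)$ for $s>0$, and $\bar c_0+O(e^p)$ for $s<0$.

For $p\ge2$, write $f=E+t$, where $t(s)=f(2,s)$ and $E=\int_2^pe^G\,dp'$. If $w'=p'+is$ and $2\le p'\le p$, then
\begin{equation}\label{ratio}
e^{G(w')-G(w)}=e^{p'-p}\frac{w}{w'}e^{B(w')-B(w)}=e^{p'-p}\big(1+O((1+p-p')^C/k)\big).
\end{equation}
Together with \eqref{best}, \eqref{Beq} and \eqref{flow}, this gives
\begin{equation}\label{Et}
\begin{gathered}
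E=e^GI,\qquad I=1+O(k^{-1}+e^{-p/2}),\qquad\osc I\lesssim\e^{5/4}/k,\\
|t|+|t'|\lesssim\e,\qquad\osc t\lesssim\e^{5/4}.
\end{gathered}
\end{equation}
Hence $Z=(1+e^{2P+2b})(1+o(1))$ on $\cS$, and the same is true of $1+EE^*$ where $p\ge2$. Since $|\Im b|\le\pi/8$, the principal logarithms are defined and $|Z|\asymp1+e^{2P}$.

Finally, $e^{G+G^*}=\kappa e^{2(a+p+\mu)}$. Therefore
\begin{equation}\label{split}
\kappa\cF(a+p-\Lambda)=\kappa g+\Pi-\kappa\Lambda_{yy},\qquad\Pi:=\frac{4e^{G+G^*}}{Z^2}-\Delta\log Z.
\end{equation}
Direct differentiation gives
\begin{equation}\label{logZ}
\Delta\log Z=\frac{2\Re(f^*\Delta f)}{Z}+\frac{4f_w(f_w)^*+4f_{\bar w}(f_{\bar w})^*-8\Re(f^{*2}f_wf_{\bar w})}{Z^2}.
\end{equation}

\medskip
\emph{Step 2: The term $\Pi$ for $p\ge2$.}
Here $\tau=\tau_0$. The function $\Pi$ does not change if we replace $\vartheta$ by $\vartheta+\gamma(s)$ in $B$ and $G$, and $f$ by $e^{i\gamma}f$, where $\gamma^*=\gamma$. This replaces $\alpha$ by $\alpha-\gamma'$ in \eqref{Beq}. After the replacement $f_p=e^G$, and differentiation under the integral gives
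\begin{equation}\label{dbar}
\begin{aligned}
f_{\bar w}&=\int_2^pe^GB_{\bar w}\,dp'+\frac i2\upsilon,\\
\Delta f&=\int_2^pe^G(\Delta B+4G_wB_{\bar w})\,dp'+2(e^GB_{\bar w})\big|_{p=2}+\upsilon'.
\end{aligned}
\end{equation}
Here $\upsilon=e^{i\gamma}(\tau_0'+i\gamma't)$, with the original $t$.

To estimate $\Pi$ at a given point $p+is\in\cS$, choose $\gamma(s)=0$ and $\gamma'=\alpha(p,\cdot)$. The new $\alpha$ vanishes on the vertical line through this point. By \eqref{lapb} and \eqref{Beq}, at the points $p'+is$ with $2\le p'\le p$ we then have
$$|B_{\bar w}|+|\Delta B|\lesssim(1+p-p')^C\eta_1,\qquad|G_w-1|\lesssim(1+p-p')^C/k,$$
where $\eta_1$ and $k$ are taken at $p+is$. The bounds for the original $\alpha$ give
$$|\upsilon-\tau_0'|+|\upsilon'-\tau_0''|\lesssim\e\jP^C\eta,\qquad|\upsilon|+|\upsilon'|\lesssim(1+P_+)^C\eta.$$
In the last bound we used that $\jP\lesssim N$ when $P\le0$ and $p\ge2$. Now \eqref{ratio} and \eqref{dbar} yield
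\begin{gather}
|f_{\bar w}|+|\Delta f|\lesssim e^P\eta_1+(1+P_+)^C\eta,\label{d1}\\
\Delta f-4f_{\bar w}=e^G\big[\cK(\Delta B)+O\big((k^{-1}+e^{-p/2})\eta_1\big)\big]+\tau_0''-2i\tau_0'+O(\e\jP^C\eta).\label{d2}
\end{gather}

Insert $f_w=e^G-f_{\bar w}$ in \eqref{logZ}, and use the identity
$$e^{G^*}+f^{*2}e^G=Zf^*+(e^G-f)^*+f^{*2}(e^G-f).$$
We obtain
$$\Pi=-\frac2Z\Re\big[e^{G^*}(\Delta f-4f_{\bar w})\big]+O\Big(\frac{(|f-e^G|+|f_{\bar w}|)(|\Delta f|+|f_{\bar w}|)}{1+e^{2P}}\Big),$$
where each modulus in the remainder includes that of the starred quantity. By \eqref{Et}, $|f-e^G|\lesssim e^P(k^{-1}+e^{-p/2})+\e$. So \eqref{d1} and \eqref{small} show that the remainder is small.

For the main term, note that $e^G=\zeta e^{A+\beta}$, where $\beta$ is both $O(\jP^Ck^{-1}+\e^{1/8})$ and $O(1+\log\jP)$. With \eqref{Et}, this gives
$$\frac{2e^{G+G^*}}Z=\Theta+O\big(k^{-1}+\e^{1/8}e^{-|P|/2}\big),\qquad
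\frac{2e^{G^*}}Z=\zeta^*\sech A+O\big((k^{-1}+\e^{1/8})e^{-|P|/2}\big).$$
Since $\Re\Delta B=\Delta b$, it follows from \eqref{d2}, \eqref{tau} and \eqref{small} that
\begin{equation}\label{Pi}
\Pi=-\Theta\,\cK(\Delta b)+\rho\sech A+\mbox{small}.
\end{equation}

\medskip
\emph{Step 3: The term $\Lambda_{yy}$ for $p\ge2$.}
We return to $\gamma=0$ and write $\log Z=\log(1+e^{2P+2b}M)+\nu$, where
$$M=(1+k^{-1})^2e^{2\mu}II^*,\qquad\nu=\log\Big(1+\frac{Et^*+E^*t+tt^*}{1+EE^*}\Big).$$
We have $\osc\mu\lesssim\e^3$ and $\osc M\lesssim\e^{5/4}/k+\e^3$. Consider $\log(1+e^{2P+2b}M)$ as a function of $(b,M)$. Its first and second derivatives are bounded at the values which occur. Those in $b$ alone are $\Theta+O(e^{-|P|})$ and $O(e^{-|P|})$, respectively. By the chain rule,
$$\partial_y^2\log(1+e^{2P+2b}M)=\Theta b_{yy}+O\big(N^{3/4}(k^{-1}+e^{-|P|})+\e\big).$$
By \eqref{theta} and \eqref{Et}, $\osc E\lesssim\e e^P\log(k+m)$ and $\osc(EE^*)\lesssim\e e^{2P}$. Therefore
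$$\osc\nu\lesssim e^{-|P|}(\e^{5/4}+\e^2\log k)+\e^{9/4}.$$
Thus $\kappa\Lambda_{yy}=\Theta\kappa b_{yy}+\mbox{small}$. Moreover \eqref{best} and $|\nabla\kappa|\lesssim\kappa/k$ give
$$\kappa b_{yy}=\cK(\kappa b_{yy})+O\big(\kappa N^{3/4}(k^{-1}+e^{-p/2})\big).$$
The last error becomes small when multiplied by $\Theta$. Since $\Delta b+\kappa b_{yy}=\kappa g$, we conclude from \eqref{split} and \eqref{Pi} that
\begin{equation}\label{main}
\kappa\cF(a+p-\Lambda)=\kappa\cT\xi+\mbox{small}
\end{equation}
on $\cS\cap\{p\ge2\}$.

\medskip
\emph{Step 4: The part of $\cS$ where $p<2$.}
Here $|s|\asymp k$ and $|f|\lesssim\e$. By \eqref{flow},
\begin{equation}\label{Lam}
|\Lambda|\lesssim\e^2e^p+\e^{9/4},\qquad\osc\Lambda\lesssim\e^{9/4}.
\end{equation}
The first bound is the reason for our choice of $\mu$. The second shows that $\kappa\Lambda_{yy}$ is small.

Formulas \eqref{dbar} with $\gamma=\upsilon=0$ hold for $F$, and give
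$$|F_{\bar w}|+|\Delta F|\lesssim\e(m+\log k)^C\eta/k,$$
which is small. We also have $|\nabla\tau|\lesssim\eta$. Moving one derivative onto $\varphi$ when $p\le-1$, we get $|\Delta\tau|\lesssim\eta/(1+|p|)$. Now \eqref{logZ}, with $f_w=e^G+\tau_p-f_{\bar w}$, gives
$$|\Pi|\lesssim\e|\Delta F|+\frac{\e\eta}{1+|p|}+\frac{\e\eta}{k}+\eta^2.$$
This is small, because $\jP\lesssim N(1+|p|)$. So \eqref{main} holds on all of $\cS$.

\medskip
\emph{Step 5: The cutoffs.}
Consider the points of a cell where $k\le m/5$ or $|\arg w|\ge2\pi/3$. There $\kappa e^{2p}$ is small, since $e^{2p}\le N^{2/5}$ in the first case and $e^{2p}\le e^{-k}$ in the second. The term $\kappa(\cT\xi-g)$ is also small, since it vanishes there unless $P\le-4m/5$.

If such a point lies in $\cS$, then $k^{-2}|\Lambda|+k^{-1}|\nabla\Lambda|$ is small. Indeed, in the first case $|f|+|\nabla f|\lesssim\e^{4/5}$, so $|\Lambda|+|\nabla\Lambda|\lesssim\e^{8/5}$. In the second case we use \eqref{Lam} and $|\nabla\Lambda|\lesssim\e(\e e^p+\eta)$. By \eqref{main}, $\Delta\Lambda+\kappa\Lambda_{yy}$ is small as well. Thus $\kappa\cR(\xi)$ is small in the whole cell.

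Over $D$ we have $\cR(\xi)=4e^{2a}(e^{2\chi_0p}-1)+O(e^{-cN})=O(k+e^{-cN})$, which is $O(m^{-1/2}\cW)$. Finally $|u[\xi]|\lesssim1+k$. Also $|e^{2u[\xi]}|\lesssim1/\kappa$ where $\chi=1$, and $|e^{2u[\xi]}|\lesssim N^{2/5}$ elsewhere.
\end{proof}

\begin{lemma}\label{inverse}
The operator $\cT$ has a linear right inverse $\cT^{-1}$ on $Q$. It acts separately for each $y$, is the identity over $D$, and takes real functions to real pairs. If $|r|_j\le\cW$, then $\|\cT^{-1}r\|_j\lesssim1$.
\end{lemma}

\begin{proof}
Extend $r$ by zero outside $Q$. Put $g=r$ where $p<2$. For $p\ge2$ define
$$\rho=\frac{\int_2^\infty\kappa r\sech A\,dp}{\int_2^\infty\sech^2A\,dp},\qquad
v=\cosh A\int_2^p(\kappa r-\rho\sech A)\sech A\,dp'.$$
The denominator is $2+o(1)$, so $|\rho|\lesssim\eta_0$. By the choice of $\rho$, we may replace $\int_2^p$ by $-\int_p^\infty$. Using the first form for $P\le0$ and the second for $P>0$, we get a kernel bounded by $Ce^{-|p-p'|}$. Hence $|v|\lesssim\kappa\cW$. In $Q$ put
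$$\kappa g=v_p+v=\kappa r+\Theta v-\rho\sech A.$$
Then $|g|\lesssim\cW$. Since $v=0$ at $p=2$, we have $\cK(\kappa g)=v$ in $Q$, and therefore $\cT(g,\rho)=r$.
\end{proof}

\section{Proof of Proposition \ref{ext}}

Fix open sets with $L\subset U_1\Subset U_0\Subset Q$. Choose $c>0$ so small that, with $J=\lfloor cN\rfloor$, we have $U_0\subset\Omega_{2J+2}$ for large $N$. Put
$$\sigma=m^{-J/4}.$$
Then $e^{CN}\sigma\to0$ for every fixed $C$.

\begin{lemma}\label{iteration}
There is a real $\xi$ with $\|\xi\|_J\le1/2$ such that $u=u[\xi]$ has the following properties.
\begin{enumerate}
\item $|\cF(u)|\le e^{CN}\sigma$ on $U_0$.
\item Let $V=8e^{2u}$ and $\cL=\Delta+V$. For each real $r$ with $|r|_{J+1}\le1$ on $Q\cap\Omega_{J+1}$, there is $\phi\in W^{2,2}_{\rm loc}(U_0)$ with
$$|\phi|\le e^{CN},\qquad|\cL\phi-r|\le e^{CN}\sqrt\sigma\quad\mbox{on }U_0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
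Start with $\xi_0=0$. Put $\xi_{j+1}=-\cT^{-1}\cR(\xi_j)$ on $\Omega_{j+1}$, and $\xi_{j+1}=\xi_j$ elsewhere. This makes sense because, for $x\notin D$, membership in $\Omega_{j+1}$ depends only on $y$. By Lemmas \ref{error} and \ref{inverse},
$$\|\xi_j\|_j\le Cm^{-1/2},\qquad\|\xi_{j+1}-\xi_j\|_{j+1}\le Cm^{-1/2}\|\xi_j-\xi_{j-1}\|_j.$$
Take $\xi=\xi_J$. On $Q\cap\Omega_{J+1}$ we have $\cF(u)=\cR(\xi_J)-\cR(\xi_{J-1})$. Hence $|\cF(u)|_{J+1}\le\sigma\cW$ there, which proves (1).

For (2), put $\lambda=\sqrt\sigma$. Continue the iteration from $\xi_J$ for $J$ more steps, now with $\xi_{j+1}=\cT^{-1}(\lambda r-\cR(\xi_j))$ on $\Omega_{j+1}$. Since $\cW\ge\e^{1/8}$, the first increment has norm $O(N\lambda)$. The later ones decrease at the same rate as before. So $u'=u[\xi_{2J}]$ satisfies
$$|u'-u|\le e^{CN}\lambda,\qquad|\cF(u')-\lambda r|\le e^{CN}\sigma\quad\mbox{on }U_0.$$
By Taylor's formula, $\phi=(u'-u)/\lambda$ has the required properties.
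\end{proof}

Part (2) solves the linearized equation only approximately, and only for data analytic in $y$. The next lemma removes both restrictions. In it, $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{commutator}
For large $N$, every real $v\in C_c^\infty(U_0)$ satisfies $\|v\|\le e^{CN}\|\cL v\|$.
\end{lemma}

\begin{proof}
Let $\cH v(y)=\pi^{-1}\,{\rm p.v.}\!\int v(t)(y-t)^{-1}dt$ be the Hilbert transform in $y$, and put $[v](x)=\int v\,dy$. If $\psi$ is Lipschitz on the support of $v(x,\cdot)$, symmetrization gives
\begin{equation}\label{sym}
\int\psi\,v\,\cH v\,dy=\frac1{2\pi}\iint\frac{\psi(y)-\psi(t)}{y-t}v(y)v(t)\,dt\,dy.
\end{equation}
We multiply $\cL v$ by $y\cH v$ and integrate over $\R^3$. Integration by parts and \eqref{sym} with $\psi=y$ give
$$\int v_{yy}\,y\cH v=\big\||\partial_y|^{1/2}v\big\|^2,\qquad
\int\Delta_xv\,y\cH v=\frac1{2\pi}\int[v]\Delta_x[v]\,dx.$$
Note that $\Delta_x[v]=[\cL v]-[Vv]$. With $\psi=yV$, formula \eqref{sym} gives
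$$\int Vv\,y\cH v=\frac1{2\pi}\int[v][Vv]\,dx+\int vr,$$
where
$$r(x,y)=\frac y{2\pi}\int\frac{V(x,y)-V(x,t)}{y-t}\,v(x,t)\,dt.$$
Adding the three identities, we find
$$\big\||\partial_y|^{1/2}v\big\|^2=\int\cL v\;y\cH v-\frac1{2\pi}\int[v][\cL v]\,dx-\int vr.$$
The left side is at least $c\|v\|^2$, because $v$ is supported in $|y|<l$. Hence
\begin{equation}\label{virial}
\|v\|^2\lesssim\|\cL v\|\,\|v\|+\Big|\int vr\Big|.
\end{equation}

The key point is that $r$ is analytic in $y$, whatever $v$ is. We know that $|V|_{J+1}\le e^{CN}$ on $Q\cap\Omega_{J+1}$. At a point $(x,t)\in U_0$ the disc of level $J+1$ has radius at least $\theta_0\e$, so Cauchy's inequality controls the difference quotient for $y$ near $t$. Therefore, on $Q\cap\Omega_{J+1}$,
$$|r|_{J+1}\le e^{CN}\|v\|_\infty\le e^{CN}(\|v\|+\|\cL v\|).$$
Here we used $\|v\|_\infty\lesssim\|\Delta v\|$, which holds in dimension three. Apply Lemma \ref{iteration}(2) to a multiple of $r$, and write $\int vr=\int\phi\,\cL v+\int v(r-\cL\phi)$. This gives
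$$\Big|\int vr\Big|\le e^{CN}(\|v\|+\|\cL v\|)(\|\cL v\|+\sqrt\sigma\|v\|).$$
Since $e^{CN}\sqrt\sigma\to0$, the lemma follows from \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
By Lemma \ref{commutator} and duality, $\cL$ has a linear right inverse $S$ on $L^2(U_0)$, in the sense of distributions, with norm at most $e^{CN}$. Since $|V|\le e^{CN}$, interior $W^{2,2}$ estimates give $\|Sr\|_{L^\infty(U_1)}\le e^{CN}\|r\|$. By Lemma \ref{iteration}(1), for large $N$ the map
$$\phi\mapsto-S\Big(\one_{U_1}\big(\cF(u)+4e^{2u}(e^{2\phi}-1-2\phi)\big)\Big)$$
is a contraction of the ball of radius $\sqrt\sigma$ in $L^\infty(U_1)$. Its fixed point gives a bounded, and hence smooth, solution $u+\phi$ in $U_1$. On compact subsets of $T$ we have $u=a_0+O(\e^{1/8})$, by \eqref{ansatz} and Lemma \ref{outer}. Let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{runge} and Theorem \ref{universal}}

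We use Walsh's theorem, see \cite{Ga}: a function harmonic near a compact subset of $\R^3$ with connected complement is a uniform limit of harmonic polynomials on that set.

\begin{lemma}\label{generic}
Let $T_r$, $0<r<r_0$, be an increasing family of open sets, each the union of at most two convex sets with disjoint closures. Suppose that $T_{r'}\setminus T_r$ has interior points whenever $r'>r$. Suppose also that $\cF(u)=0$ near a compact set containing all $T_r$. Then the following holds for all but finitely many $r$.

For every $\delta>0$ and every ball $B_0\supset T_r$, there are a harmonic polynomial $h$ and a number $\delta'>0$ with this property: if $T$ is open, $T_r\subset T\subset B_0$ and $|T\setminus T_r|<\delta'$, then \eqref{limit} has a nondegenerate solution with $|a_0-u|<\delta$ on $T_r$.
\end{lemma}

\begin{proof}
The form $\int_{T_r}8e^{2u}\phi^2$ is compact with respect to $\int_{\R^3}|\nabla\phi|^2$. Let $n(r)$ be the number of its eigenvalues greater than $1$. This is a bounded nondecreasing function of $r$.

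Suppose that $1$ is an eigenvalue at $r$, and let $r'>r$. On the span of the eigenfunctions with eigenvalues at least $1$, we have
$$\int_{T_{r'}}8e^{2u}\phi^2\ge\int_{T_r}8e^{2u}\phi^2\ge\int_{\R^3}|\nabla\phi|^2.$$
If both are equalities, then $\phi$ solves $\Delta\phi+8\cdot\one_{T_r}e^{2u}\phi=0$ and vanishes on an open set. So $\phi=0$ by unique continuation. Thus $n(r')>n(r)$, and $1$ is an eigenvalue for only finitely many $r$. For all other $r$, the Fredholm alternative shows that $\phi\mapsto\phi-\Gamma(8\cdot\one_{T_r}e^{2u}\phi)$ is invertible on $L^\infty(T_r)$.

The function $u-\Gamma(4\cdot\one_{T_r}e^{2u})$ is harmonic in $T_r$ and continuous on its closure. After a slight dilation on each component, Walsh's theorem approximates it uniformly by a harmonic polynomial $h$. The implicit function theorem gives a nondegenerate solution of \eqref{limit} for $T=T_r$, close to $u$ on $T_r$.

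Now fix $h$. This solution is bounded on $B_0$, and its linearization is invertible on $L^\infty(B_0)$ too. The norm of $\Gamma\one_{T\setminus T_r}$ on $L^\infty(B_0)$ tends to zero with $|T\setminus T_r|$. A second application of the implicit function theorem proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
\emph{Step 1.} Let $K$ be compact and convex, and let $H$ be a closed half-space meeting $K$. We claim that a solution near $K\cap H$ can be approximated uniformly on $K\cap H$ by solutions near $K$.

We may assume that $H=\{\Re x\le0\}$. Let $K_r$ be the open $r$-neighborhood of $K$. Apply Lemma \ref{generic} to $T_r=K_r\cap\{\Re x<r\}$ with $r$ small, and fix an admissible $r$. Take $l$ with $K_r\subset\{|y|<l\}$. For small $r'>0$, choose an analytic Jordan domain $D\subset\{\Re x<r+r'\}$ which contains the projection of $T_r$ and lies in a fixed disc. Put
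$$T=\big(K_r\cap(D\times\R)\big)\cup\big(\{x\in D:\dist(x,\partial D)<d_0\}\times(-l,l)\big).$$
Choosing first $r'$ and then $d_0$ small, we make $|T\setminus T_r|$ as small as we wish. The corresponding set $\Omega$ contains $K$. The claim follows from Lemma \ref{generic} and Proposition \ref{ext}.

\emph{Step 2.} Let $u$ be a solution near a compact convex set $K$. After enlarging $K$ slightly, we may assume that it is a polytope. For a closed ball $B_1\supset K$, write $K=B_1\cap H_1\cap\dots\cap H_q$. Step 1 removes the half-spaces one at a time. We obtain a solution $u_1$ near $B_1$ with $|u_1-u|<\delta/2$ on $K$.

Repeat this with closed balls $B_i$ exhausting $\R^3$. We get solutions $u_i$ near $B_i$ with $|u_{i+1}-u_i|<2^{-i-1}\delta$ on $B_i$. Their limit is the required entire solution.

\emph{Step 3.} Let $K=K_1\cup K_2$. By Step 2 we may assume that $u$ agrees near each $K_i$ with an entire solution. We may also assume that the plane $\Re x=0$ strictly separates $K_1$ from $K_2$. Apply Lemma \ref{generic} to
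$$T_r=(D_{1,r}\cup D_{2,r})\times(-l,l)\supset K,$$
where $D_{1,r}$ and $D_{2,r}$ are increasing rectangles, strictly on opposite sides of the line $\Re x=0$. Join the rectangles by a thin strip, and enlarge the result slightly to an analytic Jordan domain $D$. The added area can be made arbitrarily small. With $T=D\times(-l,l)$ we have $\Omega=\C\times(-l,l)$. Proposition \ref{ext} approximates $u$ on $K$ by solutions near the convex hull of $K$, and Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
For (1) we follow Birkhoff \cite{Bi}. The entire solutions form a closed subset of $C(\R^3)$, and hence a separable completely metrizable space. Let $O_i$ be a countable base of nonempty open sets. The set of solutions with a translate in $O_i$ is open. It is dense by Theorem \ref{runge}, applied to two large disjoint balls. The intersection of these sets is a dense $G_\delta$, and its elements have dense sets of translates. By Theorem \ref{runge} they satisfy (1).

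For (2), we may assume after an isotopy that the surface $\Sigma$ is analytic. It bounds a domain whose closure has connected complement. Let $v$ solve $-\Delta v=1$ in this domain with $v=0$ on $\Sigma$. Then $v$ extends analytically across $\Sigma$, and $\nabla v\ne0$ on $\Sigma$ by Hopf's lemma. Apply Walsh's theorem to $v+|X|^2/6$ on a slightly larger set. This gives a polynomial $v_0$ with $-\Delta v_0=1$ whose zero set has a regular component isotopic to $\Sigma$.

Let $B_0$ be a ball containing this component. For small $\lambda>0$, the problem
$$-\Delta v_\lambda=e^{2\lambda^2v_\lambda}\ \mbox{ in }B_0,\qquad v_\lambda=v_0\ \mbox{ on }\partial B_0$$
has a solution which is $C^1$ close to $v_0$. Then $\lambda^2v_\lambda(X/\lambda)$ solves the Liouville equation in $\lambda B_0$, and its zero set has a regular component isotopic to $\Sigma$. Such components persist under small $C^1$ perturbations. So (1) and interior estimates give (2).

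By (1), $U$ takes arbitrarily large values. A one-parameter group of isometries preserving $U$ would preserve a component of $\{U=0\}$ of genus two. This component would then be a surface of revolution, which is impossible. This proves (3).
\end{proof}

\section{Further remarks}

Our proof is limited to $\R^3$. In Lemma \ref{commutator} the variable $y$ is one-dimensional, and this is why the commutator of the Hilbert transform with $V$ has an analytic kernel. We expect that the restriction belongs to the method only.

\begin{conjecture}
Theorem \ref{runge} holds in $\R^n$ for every $n\ge4$.
\end{conjecture}

The screens in Proposition \ref{ext} are cylinders, so they cannot enter a cavity which no straight line passes through. The linear theory suggests that a topological condition on $K$ should be enough.

\begin{conjecture}
Theorem \ref{runge} holds for every compact $K\subset\R^3$ with connected complement.
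\end{conjecture}

Finally, the construction gives no control of growth at infinity. In particular it does not describe the solutions in $\R^3$ with $u\le O(\log|X|)$, whose planar counterparts were determined in \cite{EGLX}.

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BEL} W. Bergweiler, A. Eremenko and J. Langley, On conformal metrics of constant positive curvature in the plane, J. Math. Phys. Anal. Geom. 19 (2023).

\bibitem{Bi} G. D. Birkhoff, D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres, C. R. Acad. Sci. Paris 189 (1929), 473--475.

\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem{DF} E. N. Dancer and A. Farina, On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications, Proc. Amer. Math. Soc. 137 (2009), 1333--1338.

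\bibitem{DPV} M. del Pino, A. Pistoia and G. Vaira, Large mass boundary condensation patterns in the stationary Keller--Segel system, arXiv:1403.2511.

\bibitem{EP1} A. Enciso and D. Peralta-Salas, Submanifolds that are level sets of solutions to a second-order elliptic PDE, arXiv:1007.5181.

\bibitem{EP2} A. Enciso and D. Peralta-Salas, Bounded solutions to the Allen--Cahn equation with level sets of any compact topology, arXiv:1506.00940.

\bibitem{EGLX} A. Eremenko, C. Gui, Q. Li and L. Xu, Rigidity results on Liouville equation, arXiv preprint, July 2022.

\bibitem{Ga} S. J. Gardiner, Harmonic Approximation, London Math. Soc. Lecture Note Ser. 221, Cambridge University Press, 1995.

\bibitem{GLWX} C. Gui, Q. Li, C. Wang and L. Xu, Concave entire solutions of the Liouville equation, arXiv:2610.33571.

\bibitem{MM} F. Mahmoudi and A. Malchiodi, Concentration on minimal submanifolds for a singularly perturbed Neumann problem, arXiv:math/0611558.

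\bibitem{Morel} J.-M. Morel, Runge property and multiplicity of solutions for elliptic equations in $\R^N$ with a monotone nonlinearity, Manuscripta Math. 54 (1985), 165--185.

\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem{PR} D. Pohl and O. Roth, Universal locally univalent functions and universal conformal metrics with constant curvature, arXiv:1709.10454.

\bibitem{Pu} C. R. Putnam, Commutation Properties of Hilbert Space Operators and Related Topics, Springer, 1967.
\end{thebibliography}
\end{document}
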